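\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ve}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\hh}{\mathsf h}
\newcommand{\pl}[1]{\langle #1\rangle}

\title[Small-time asymptotics on the Thoma simplex]{Small-time asymptotics of transition densities on the Thoma simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the transition density $p(t,\omega,\sigma)$ of the Borodin--Olshanski diffusions on the Thoma simplex with respect to the z-measure. For every Jack parameter and every pair of points we compute the limit of $t\log p(t,\omega,\sigma)$ as $t\to0$, and we do the same for the maximum of $p$ over any closed set. The limit does not depend on the parameters of the process, and it differs from the one suggested by Varadhan's formula. In particular, $t\log\max p$ tends to $\log^2(2+\sqrt3)$. The proof rests on a bound for Schur functions in terms of the contents of the Young diagram.
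\end{abstract}

\maketitle

\section{Introduction}

The diffusions of Ethier and Kurtz \cite{EK} and of Petrov \cite{Pe} live on the Kingman simplex. Their transition densities were found by Ethier \cite{Et} and by Feng, Sun, Wang and Xu \cite{FSWX}. Borodin and Olshanski \cite{BO} (for $\theta=1$) and Olshanski \cite{Ol} constructed related diffusions $X_{z,z',\theta}$ on the Thoma simplex
\[
\Omega=\Big\{(\alpha,\beta):\ \alpha_1\ge\alpha_2\ge\dots\ge0,\ \ \beta_1\ge\beta_2\ge\dots\ge0,\ \ \gamma:=1-\sum_i\alpha_i-\sum_i\beta_i\ge0\Big\},
\]
which is compact in the product topology. These processes are reversible with respect to the z-measures.

Korotkikh \cite{Ko} proved that $X_{z,z',\theta}$ has a continuous transition density $p(t,\omega,\sigma)$ with respect to the z-measure, and expanded it in Jack functions. Y.~Zhou \cite{Zh} rearranged this expansion into a series with nonnegative terms, and L.~Zhou and Y.~Zhou \cite{ZZ} derived that series from a duality. In \cite{Ko} and \cite{ZZ} the kernel of degree $n$ is bounded by $e^{O(n\log n)}$, which yields $\log\max p=O(t^{-1}\log^2(1/t))$ as $t\to0$. The first two terms of the nonnegative series give a lower bound which does not depend on the points. We know of no sharper estimates.

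In this paper we find the exact exponential behaviour of the density. Put
\begin{equation}\label{R}
R(\omega,\sigma)=\sum_i\sqrt{\alpha_i(\omega)\alpha_i(\sigma)}+\sum_i\sqrt{\beta_i(\omega)\beta_i(\sigma)}+2\sqrt{\gamma(\omega)\gamma(\sigma)}\in[0,2],
\end{equation}
\begin{equation}\label{Phi}
\Phi(R)=\begin{cases}-\arccos^2R,&0\le R\le1,\\ \arccosh^2R,&R\ge1.\end{cases}
\end{equation}
Theorem \ref{main} states that
\[
\lim_{t\to0}t\log p(t,\omega,\sigma)=\Phi(R(\omega,\sigma))\qquad\text{for all }\omega,\sigma\in\Omega,
\]
and that the limit commutes with taking the supremum over any closed set of pairs. It holds for all parameters considered in \cite{Ko}. As a consequence,
\[
\max_{\omega,\sigma}p(t,\omega,\sigma)=\exp\frac{\log^2(2+\sqrt3)+o(1)}{t},
\]
and the bound $Cm^{dm}$ of \cite{Ko} for the $m$-th spectral kernel is replaced by the exact exponential rate $7+4\sqrt3$.

On a finite-dimensional simplex the Wright--Fisher density has the exponent $-\arccos^2(\sum\sqrt{x_iy_i})/t$, see \cite{NSS}, in agreement with Varadhan's formula \cite{Va}. If $\gamma$ behaved like one more coordinate, the last coefficient in \eqref{R} would be $1$. It equals $2$, and so the density grows exponentially at some pairs of distinct points.

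The source of this coefficient is the inequality
\[
s_\lambda(x)\le e^{2p_1(x)}\prod_{(i,j)\in\lambda}(1+|j-i|)
\]
for nonnegative specializations $x$ of the Schur functions (Theorem \ref{schur}), in which the constant $2$ is optimal. We transfer it to Jack functions, up to a subexponential factor, with the help of a theorem of Guionnet and Huang \cite{GH}. That theorem is not needed when $\theta=1$.

Sections \ref{jackS} and \ref{diffS} collect what we need about Jack functions and about the process. The inequality is proved in Section \ref{schurS} and extended to all $\theta$ in Section \ref{extS}. Section \ref{mainS} contains the main theorem and Section \ref{appS} its applications. Appendix A states the result of \cite{GH} and brings it to the form we use.

\section{Preliminaries on Jack functions}\label{jackS}

We follow \cite[VI.6, VI.7, VI.10]{Mac}, with $\theta>0$ the inverse of Macdonald's parameter. For a box $s=(i,j)$ of a diagram $\lambda$, let $a(s)$ and $l(s)$ be the arm and leg lengths and let $c(s)=j-1-\theta(i-1)$ be the content. Put
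\[
H_\lambda=\prod_{s\in\lambda}(a(s)+\theta l(s)+1),\qquad C_\lambda=\prod_{s\in\lambda}(1+|c(s)|),\qquad (z)_\lambda=\prod_{s\in\lambda}(z+c(s)).
\]
The Jack functions $P_\lambda$ and $Q_\lambda=b_\lambda P_\lambda$ form dual bases, where
\[
b_\lambda=\prod_{s\in\lambda}b_\lambda(s),\qquad b_\lambda(s)=\frac{a(s)+\theta l(s)+\theta}{a(s)+\theta l(s)+1}.
\]

A point of the \emph{Thoma cone} is a triple $x=(\alpha,\beta,\gamma)$ of two nonnegative sequences and a nonnegative number with $|x|:=\sum\alpha_i+\sum\beta_i+\gamma<\infty$. We call the $\alpha_i$ and $\beta_i$ the \emph{parameters} of $x$, and identify $\Omega$ with the set $|x|=1$. Symmetric functions are evaluated at $x$ by
\[
p_1(x)=|x|,\qquad p_k(x)=\sum_i\alpha_i^k+(-\theta)^{k-1}\sum_i\beta_i^k\quad(k\ge2),
\]
see \cite{KOO}. We write $\pl\gamma$ for $(0,0,\gamma)$, and $x\cup y$ for the point whose power sums are $p_k(x)+p_k(y)$. The branching rule and the duality read
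\begin{gather}
P_\lambda(x\cup y)=\sum_\mu P_{\lambda/\mu}(x)P_\mu(y),\qquad Q_\lambda(x\cup y)=\sum_\mu Q_{\lambda/\mu}(x)Q_\mu(y),\label{branch}\\
Q_{\lambda/\mu}(\alpha,\beta,\gamma;\theta)=P_{\lambda'/\mu'}(\theta\beta,\theta\alpha,\theta\gamma;1/\theta).\label{dual}
\end{gather}
For a point with a single parameter $\alpha$, respectively $\beta$, we have
\begin{equation}\label{strip}
P_{\lambda/\mu}(\alpha)=\psi_{\lambda/\mu}\,\alpha^{|\lambda/\mu|},\qquad Q_{\lambda/\mu}(\beta)=\psi'_{\lambda/\mu}\,(\theta\beta)^{|\lambda/\mu|}.
\end{equation}
Here $\psi_{\lambda/\mu}=0$ unless $\lambda/\mu$ is a horizontal strip. For a horizontal strip, $\psi_{\lambda/\mu}$ is the product of $b_\mu(s)/b_\lambda(s)$ over the boxes $s$ whose row meets the strip and whose column does not. Also $\psi'_{\lambda/\mu}(\theta)=\psi_{\lambda'/\mu'}(1/\theta)$. All $P_{\lambda/\mu}(x)$ are nonnegative and nondecreasing in each coordinate of $x$.

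With $g_l=Q_{(l)}$ and $e_l=P_{(1^l)}$, the Pieri rules therefore give, for $l=|\lambda/\mu|$,
\begin{equation}\label{pieri}
\psi_{\lambda/\mu}Q_\lambda(x)\le g_l(x)Q_\mu(x),\qquad \psi'_{\lambda/\mu}P_\lambda(x)\le e_l(x)P_\mu(x).
\end{equation}
The generating series are
\begin{equation}\label{gen}
\sum_lg_lu^l=e^{\theta\gamma u}\prod_i\frac{1+\theta\beta_iu}{(1-\alpha_iu)^{\theta}},\qquad \sum_le_lu^l=e^{\gamma u}\prod_i\frac{1+\alpha_iu}{(1-\theta\beta_iu)^{1/\theta}}.
\end{equation}
Finally, writing $w^{[T]}$ for $T$ parameters of type $\alpha$ equal to $w$,
\begin{equation}\label{planch}
Q_\lambda(\pl\gamma)=\frac{(\theta\gamma)^{|\lambda|}}{H_\lambda},\qquad P_\lambda\big((\gamma/T)^{[T]}\big)=P_\lambda(\pl\gamma)\prod_{s\in\lambda}\Big(1+\frac{c(s)}{\theta T}\Big).
\end{equation}

All $O$- and $o$-estimates below are uniform in the diagrams and points under consideration. We often use that the number of diagrams with at most $n$ boxes is $e^{O(\sqrt n)}$.

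\begin{lem}\label{est}
Let $|\lambda|\le n$.

1) Both $\log b_\lambda$ and $\sum_{s\in\lambda}(1+|c(s)|)^{-1}$ are $O(\sqrt n\log n)$.

2) For a horizontal strip $\log\psi_{\lambda/\mu}=O(\sqrt n)$, and for a vertical strip $\log\psi'_{\lambda/\mu}=O(\sqrt n)$.

3) Fix $k,k'\ge0$, and let $\mu$ be obtained from $\lambda$ by deleting the first $k$ rows and the first $k'$ columns. Then
\[
C_\lambda=e^{O(\sqrt n\log n)}\,C_\mu\prod_{i\le k}\lambda_i!\prod_{j\le k'}\theta^{\lambda'_j}\lambda'_j!\,.
\]
\end{lem}

\begin{proof}
1) We have $\log b_\lambda(s)=O(1/(1+a(s)+l(s)))$. The diagram is covered by $\lfloor\sqrt n\rfloor$ rows and as many columns. Arm lengths are distinct along a row, leg lengths are distinct along a column, and along both the contents form an arithmetic progression. So each row and column contributes $O(\log n)$ to either sum.

2) Let $d_i=\lambda_i-\mu_i$. The derivative of $\log\frac{u+\theta}{u+1}$ is $O((u+1)^{-2})$ for $u\ge0$. Hence a box in row $i$ with arm length $a$ in $\mu$ contributes $O\big(\frac1{a+1}-\frac1{a+1+d_i}\big)$ to $\log\psi_{\lambda/\mu}$, and the whole row contributes $O(\log(1+d_i))$. The product $\prod_i(1+d_i)$ counts the diagrams between $\mu$ and $\lambda$, so it is $e^{O(\sqrt n)}$. The claim for $\psi'$ follows by duality.

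3) Each deleted row or column gives the indicated factor up to $n^{O(1)}$. The contents of the other boxes are shifted by a constant, and 1) bounds the effect of this shift.
\end{proof}

In particular, switching between $P$ and $Q$ a bounded number of times costs a factor $e^{o(n)}$. We do this without further comment. The next lemma shows that a small parameter can be absorbed into $\gamma$.

\begin{lem}\label{absorb}
Let $\mu$ have at most $\ell$ rows and at most $\ell$ columns. Let $w$ be a single parameter of either type, and suppose that $\eta:=\max(\theta,1/\theta)\,\ell w/\gamma<1$. Then
\[
P_\mu(\pl\gamma\cup w)\le P_\mu\big(\pl{\gamma+w/(1-\eta)}\big).
\]
\end{lem}

\begin{proof}
By \eqref{dual} we may assume that $w$ has type $\beta$. Put $v=w/\gamma$ and $m=|\mu|$, and let $\dim(\kappa,\mu)$ be the coefficient of $P_\mu$ in $p_1^{m-|\kappa|}P_\kappa$. Since $Q_{\mu/\kappa}(\pl\gamma)=(\theta\gamma)^{m-|\kappa|}\dim(\kappa,\mu)/(m-|\kappa|)!$, formulas \eqref{branch} and \eqref{strip} give
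\[
\frac{P_\mu(\pl\gamma\cup w)}{P_\mu(\pl\gamma)}=\sum_kv^k\frac{m!}{(m-k)!}\frac{\dim((1^k),\mu)}{\dim(\varnothing,\mu)}=\sum_kv^k\sum_{1\le i_1<\dots<i_k\le\ell}\ \prod_{j=1}^k\big(\mu_{i_j}+\theta(k-j)\big).
\]
The second equality is the formula for skew dimensions in terms of shifted Jack polynomials, together with the combinatorial formula for the latter \cite[Sections 2 and 5]{OO}.

Let $E_i(v)$ be the last sum restricted to indices $\ge i$. Separating the index $i$ and using $1+v(\mu_i+\theta k)\le(1+v)^{\mu_i}(1+\theta v)^k$, we get
\[
E_i(v)\le(1+v)^{\mu_i}E_{i+1}\big(v(1+\theta v)\big).
\]
The first $\ell$ iterates of $v\mapsto v(1+\theta v)$ do not exceed $v/(1-\theta\ell v)$. So $E_1(v)\le(1+v/(1-\eta))^m$, which is the claim.
\end{proof}

\section{The diffusion and its transition density}\label{diffS}

As in \cite{Ko}, we assume that either $z'=\bar z\notin\mathbb R$, or $\theta$ is rational and $z,z'$ lie in the same connected component of $\mathbb R\setminus(\mathbb Z+\theta\mathbb Z)$. Put $\tau=zz'/\theta>0$. The process $X_{z,z',\theta}$ is the Feller process on $\Omega$ with pregenerator
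\begin{multline*}
\sum_{i,j\ge2}ij(p_{i+j-1}-p_ip_j)\partial_i\partial_j+\theta\sum_{i,j\ge1}(i+j+1)p_ip_j\partial_{i+j+1}\\
+\sum_{i\ge2}i\Big[\big((1-\theta)(i-1)+z+z'\big)p_{i-1}-(i-1+\tau)p_i\Big]\partial_i,
\end{multline*}
where $p_1=1$ and $\partial_i=\partial/\partial p_i$ \cite{Ol}. Define
\[
\K_n(\omega,\sigma)=n!\,(\tau)_n\sum_{|\lambda|=n}\frac{P_\lambda(\omega)Q_\lambda(\sigma)}{(z)_\lambda(z')_\lambda},
\]
where $(\tau)_n$ is the Pochhammer symbol. Note that $\K_0=\K_1=1$. Let $D_t$ be the pure death process which starts from infinity and jumps from $n$ to $n-1$ at rate $n(n-1+\tau)$.

\begin{theo}[{\cite{Ko}, \cite[Theorem 3.1]{Zh}, \cite[Theorem 2.3]{ZZ}}]\label{mix}
The continuous transition density of $X_{z,z',\theta}$ with respect to the z-measure is
\[
p(t,\omega,\sigma)=\sum_{n\ge0}\Prob(D_t=n)\,\K_n(\omega,\sigma).
\]
\end{theo}

In \cite{Zh} and \cite{ZZ} both the generator and the death rates are halved.

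The numbers $(z+c(s))(z'+c(s))$ are positive, bounded away from zero, and equal to $(1+|c(s)|)^2+O(1+|c(s)|)$. So Lemma \ref{est} gives, uniformly on $\Omega\times\Omega$,
\begin{equation}\label{Kmax}
\K_n(\omega,\sigma)=e^{o(n)}\,n!^2\max_{|\lambda|=n}\frac{P_\lambda(\omega)}{C_\lambda}\cdot\frac{P_\lambda(\sigma)}{C_\lambda}.
\end{equation}

The function $\Phi$ from \eqref{Phi} is continuous and strictly increasing. It enters through the following lemma.

\begin{lem}\label{death}
For every $R>0$ we have $\lim_{t\to0}t\log\E R^{2D_t}=\Phi(R)$. Moreover, $\liminf_{t\to0}t\log\Prob(D_t\le1)\ge\Phi(0)$.
\end{lem}

\begin{proof}
Let $D^*_t$ be the process with $\tau=1$, whose rates are $n^2$. Since $(n-1)^2\le n(n-1+\tau)\le(n+\lceil\tau\rceil)^2$, a comparison of holding times shows that $D^*_t-\lceil\tau\rceil\le D_t\le D^*_t+1$ in the stochastic order. It is therefore enough to treat $\E R^{2D^*_t}$ for $R\ge0$, with $0^0=1$.

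For $m\in\mathbb Z$ the function $f_m(n)=\binom{2n}{n+m}/\binom{2n}{n}$ satisfies
\[
n^2\big(f_m(n-1)-f_m(n)\big)=-m^2f_m(n),\qquad 0\le f_m\le1,\qquad f_m(\infty)=1.
\]
Hence $\E f_m(D^*_t)=e^{-m^2t}$. Write $R=\cos\varphi$ with $\varphi\in[0,\pi/2]$ or $\varphi\in i\mathbb R$, and put $W(n)=4^n/\binom{2n}n$. Then $W(n)R^{2n}=\sum_mf_m(n)e^{2im\varphi}$. By Fubini's theorem and Poisson summation,
\[
\E\big[W(D^*_t)R^{2D^*_t}\big]=\sum_{m\in\mathbb Z}e^{-m^2t+2im\varphi}=\sqrt{\frac\pi t}\sum_{j\in\mathbb Z}e^{-(\varphi+\pi j)^2/t}=e^{(\Phi(R)+o(1))/t}.
\]
The factor $W$ can be dropped, because $1\le W(n)\le2n+1$, $W(0)=1$ and $\Phi$ is continuous.
\end{proof}

\section{An inequality for Schur functions}\label{schurS}

In this section $\theta=1$, so that $P_\lambda=Q_\lambda=s_\lambda$. Fix $x=(\alpha,\beta,\gamma)$ with $\gamma>0$; then all $s_\lambda(x)$ are positive. Let $\hat x=(\beta,\alpha,\gamma)$, so that $s_\lambda(\hat x)=s_{\lambda'}(x)$. Put
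\[
\hh(u)=\sum_kh_k(x)u^k=e^{\gamma u}\prod_i\frac{1+\beta_iu}{1-\alpha_iu},\qquad \nu=\gamma\delta_0+\sum_i\alpha_i\delta_{\alpha_i}+\sum_i\beta_i\delta_{-\beta_i}.
\]
For $w\in\mathbb R$, let $x+w$ be the specialization with generating series $\hh(u)/(1-wu)$. If $w\ne w'$ are atoms of $\nu$, then $x+w+w'$ is again a point of the Thoma cone. Indeed, a positive atom adds a parameter of type $\alpha$, a negative atom deletes a parameter of type $\beta$, and zero changes nothing. Likewise $\hat x+(-w)+(-w')$ is a point of the cone. Define
\[
f_a(w)=h_a(x+w),\qquad \hat f_b(w)=h_b(\hat x+(-w)).
\]

In Frobenius notation we have \cite[I.3]{Mac}
\[
(u+v)\sum_{a,b\ge0}s_{(a|b)}(x)u^av^b=\frac{\hh(u)}{\hh(-v)}-1.
\]
Apply $u\partial_u+v\partial_v$ and use $u\hh'(u)/\hh(u)=\int u(1-wu)^{-1}\nu(dw)$. The right-hand side becomes
\[
(u+v)\frac{\hh(u)}{\hh(-v)}\int\frac{\nu(dw)}{(1-wu)(1+wv)},
\]
and therefore
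\begin{equation}\label{hookint}
(a+b+1)\,s_{(a|b)}(x)=\int f_a(w)\hat f_b(w)\,\nu(dw).
\end{equation}

\begin{lem}\label{border}
Let $a_1>\dots>a_{m+2}\ge0$ and $b_1>\dots>b_m\ge0$. There is a partition $\kappa$ such that
\[
\det\big[f_{a_i}(w),\,f_{a_i}(w'),\,s_{(a_i|b_1)}(x),\dots,s_{(a_i|b_m)}(x)\big]_{i=1}^{m+2}=(w-w')\,s_\kappa(x+w+w').
\]
\end{lem}

\begin{proof}
For $a\in\mathbb Z$, let $S_b(a)$ be the coefficient of $u^a$ in $\hh(u)\sum_{k=0}^b(-1)^ke_k(x)u^{k-b-1}$. Then $S_b(a)=(-1)^bs_{(a|b)}(x)$ for $a\ge0$, and $S_b(a)=\delta_{a,-b-1}$ for $a<0$ \cite[I.3, Example 9]{Mac}. Set $f_a=0$ for $a<0$.

Choose an integer $K\ge0$ larger than all $b_j$. Let $\ell_1>\dots>\ell_{K+2}$ be the numbers $a_i$ together with the numbers $-b-1$, where $0\le b<K$ and $b\notin\{b_1,\dots,b_m\}$. Consider
\[
\Delta=\det\big[f_{\ell_r}(w),\,f_{\ell_r}(w'),\,S_0(\ell_r),\dots,S_{K-1}(\ell_r)\big]_{r=1}^{K+2}.
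\]
Move the columns $S_{b_1},\dots,S_{b_m}$, in this order, to positions $3,\dots,m+2$. This permutation has $\sum b_j$ inversions, and its sign cancels the factors $(-1)^{b_j}$. The matrix becomes block triangular with an identity block in the lower right corner. So $\Delta$ equals the determinant in the statement.

Now let $\tilde\hh(u)=\hh(u)/((1-wu)(1-w'u))=\sum\tilde h_ku^k$, and subtract the second column of $\Delta$ from the first. The first two columns then have generating series $(w-w')u\,\tilde\hh(u)$ and $(1-wu)\tilde\hh(u)$. The series of $S_b$ is $\tilde\hh(u)$ times a Laurent polynomial with lowest term $u^{-b-1}$ and degree at most $1$. Column operations give $\Delta=(w-w')\det[\tilde h_{\ell_r+j-2}]_{r,j=1}^{K+2}$. By the Jacobi--Trudi formula the last determinant is $s_\kappa(x+w+w')$, where $\kappa_r=\ell_r+r-2$.
\end{proof}

Fix $\lambda=(a_1,\dots,a_d\,|\,b_1,\dots,b_d)$. For $I\subset\{1,\dots,d\}$, let $\lambda[I]$ be the diagram with Frobenius coordinates $(a_i|b_i)_{i\in I}$. The hook formula in these coordinates is
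\begin{equation}\label{frob}
\frac1{H_{\lambda[I]}}=\prod_{i\in I}\frac1{a_i!\,b_i!\,(a_i+b_i+1)}\prod_{\substack{i,j\in I\\ i<j}}q_{ij},\qquad q_{ij}=\frac{(a_i-a_j)(b_i-b_j)}{(a_i+b_j+1)(a_j+b_i+1)}.
\end{equation}
Note that
\begin{equation}\label{q}
1-q_{ij}=\frac{(a_i+b_i+1)(a_j+b_j+1)}{(a_i+b_j+1)(a_j+b_i+1)}>0.
\end{equation}

\begin{prop}\label{submod}
The function $\phi(I)=H_{\lambda[I]}\,s_{\lambda[I]}(x)$ is log-submodular. That is, for distinct $i,j\notin I$,
\[
\phi(I\cup\{i,j\})\,\phi(I)\le\phi(I\cup\{i\})\,\phi(I\cup\{j\}).
\]
\end{prop}

\begin{proof}
Let $A_{kl}=s_{(a_k|b_l)}(x)$. By Giambelli's formula, $\det A_{II}=s_{\lambda[I]}(x)>0$. For $k,l\in\{i,j\}$ put
\begin{gather*}
B_{kl}=A_{kl}-A_{kI}A_{II}^{-1}A_{Il},\\
F_k=f_{a_k}-A_{kI}A_{II}^{-1}(f_{a_m})_{m\in I},\qquad \hat F_l=\hat f_{b_l}-(\hat f_{b_m})^{\mathsf T}_{m\in I}A_{II}^{-1}A_{Il}.
\end{gather*}
Write $F_k=\sum_mU_mf_{a_m}$ and $\hat F_l=\sum_mV_m\hat f_{b_m}$. The row $U$ is supported on $I\cup\{k\}$, the column $V$ is supported on $I\cup\{l\}$, and both $UA$ and $AV$ vanish on $I$. Also $UAV=(AV)_k=(UA)_l=B_{kl}$. Hence \eqref{hookint} gives
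\[
\int F_k\hat F_l\,d\nu=\sum_{m,m'}U_m(a_m+b_{m'}+1)A_{mm'}V_{m'}=(a_k+b_l+1)B_{kl}.
\]

Apply Lemma \ref{border} to $x$ and to $\hat x$, and take Schur complements. If $\epsilon$ is the sign of the permutation that sorts the list $(i,j,I)$, then
\begin{align*}
\big(F_i(w)F_j(w')-F_i(w')F_j(w)\big)\det A_{II}&=\epsilon\,(w-w')\,s_\kappa(x+w+w'),\\
\big(\hat F_i(w)\hat F_j(w')-\hat F_i(w')\hat F_j(w)\big)\det A_{II}&=\epsilon\,(w'-w)\,s_{\hat\kappa}(\hat x+(-w)+(-w'))
\end{align*}
for some partitions $\kappa,\hat\kappa$. The product of these two expressions is nonpositive for all atoms $w,w'$ of $\nu$. By the Cauchy--Binet formula, the $2\times2$ matrix with entries $(a_k+b_l+1)B_{kl}$ has nonpositive determinant. In view of \eqref{q}, this means that $B_{ij}B_{ji}\ge(1-q_{ij})B_{ii}B_{jj}$. Since $B_{kk}=s_{\lambda[I\cup\{k\}]}(x)/s_{\lambda[I]}(x)>0$, we obtain
\[
\frac{s_{\lambda[I\cup\{i,j\}]}(x)\,s_{\lambda[I]}(x)}{s_{\lambda[I\cup\{i\}]}(x)\,s_{\lambda[I\cup\{j\}]}(x)}=\frac{B_{ii}B_{jj}-B_{ij}B_{ji}}{B_{ii}B_{jj}}\le q_{ij}.
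\]
By \eqref{frob} this is the claim.
\end{proof}

\begin{remark}
With $1$ in place of $q_{ij}$, the last inequality is the classical Hadamard--Fischer--Koteljanskii inequality for totally nonnegative matrices. The factor $q_{ij}$ is essential below.
\end{remark}

\begin{theo}\label{schur}
For every partition $\lambda$ and every point $x$ of the Thoma cone,
\[
s_\lambda(x)\le e^{2|x|}\prod_{(i,j)\in\lambda}(1+|j-i|).
\]
\end{theo}

\begin{proof}
By continuity we may assume $\gamma>0$. Let $I$ and $J$ be the sets of odd and of even indices in $\{1,\dots,d\}$. Since $\phi(\varnothing)=1$, Proposition \ref{submod} gives $\phi(I\cup J)\le\phi(I)\phi(J)$. The identity $\sum_\mu s_\mu(x)/H_\mu=e^{|x|}$ gives $s_\mu(x)\le e^{|x|}H_\mu$ for every $\mu$. Hence, by \eqref{frob},
\[
s_\lambda(x)\le e^{2|x|}\frac{H_{\lambda[I]}^2H_{\lambda[J]}^2}{H_\lambda}=e^{2|x|}\prod_ia_i!\,b_i!\,(a_i+b_i+1)\prod_i\frac{q_{i,i+1}\,q_{i,i+3}\cdots}{q_{i,i+2}\,q_{i,i+4}\cdots}.
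\]
For fixed $i$, the numbers $q_{ij}$ with $j>i$ lie in $(0,1)$ and increase with $j$. So each fraction is at most $1$. Finally, $a!\,b!\,(a+b+1)\le(a+1)!\,(b+1)!$, and $\prod_i(a_i+1)!\,(b_i+1)!$ is the product in the statement.
\end{proof}

\section{Extension to an arbitrary Jack parameter}\label{extS}

For a diagram $\lambda$, define $\tilde\lambda$ by $\tilde\lambda_i=\lfloor\lambda_i/\theta\rfloor$. The following comparison is deduced from \cite{GH} in Appendix A.

\begin{prop}\label{transfer}
Let $N\to\infty$. Let $\mu\subset\lambda$ have $O(N)$ rows and columns, and let $T/N$ stay in a compact subset of $(0,\infty)$. Then each of the relations
\begin{align*}
\log P_{\lambda/\mu}(1^{[T]};\theta)&=\theta\log s_{\tilde\lambda/\tilde\mu}(1^{[T]})+o(N^2),\\
\log P_{\lambda'/\mu'}(1^{[T]};1/\theta)&=\theta\log s_{\tilde\lambda'/\tilde\mu'}(1^{[\lceil T/\theta\rceil]})+o(N^2)
\end{align*}
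holds whenever its left-hand side is finite.
\end{prop}

\begin{theo}\label{jack}
Fix $\theta>0$. Uniformly over $|\lambda|\le n$ and $|x|\le n$,
\[
P_\lambda(x)\le e^{2|x|+o(n)}\,C_\lambda.
\]
Consequently, uniformly over $|\lambda|=m\le n$ and all points $x$ of the cone,
\begin{equation}\label{dust}
\frac{P_\lambda(x)}{C_\lambda}\le e^{o(n)}\frac{(2|x|)^m}{m!}.
\end{equation}
\end{theo}

\begin{proof}
The second claim follows from the first by rescaling $x$ so that $|x|=m/2$. In proving the first we may assume that $n=N^2$ and, by continuity, that $x$ has finitely many nonzero parameters. Fix $\ve\in(0,1/2)$ and put
\[
Z(\lambda,x)=\log(P_\lambda(x)/C_\lambda)-2|x|.
\]
In Steps 1--4 we replace $(\lambda,x)$ by simpler pairs. Each step decreases $Z$ by at most $K\ve N^2+o(N^2)$, where $K$ depends only on $\theta$. In Step 5 we show that $Z\le o(N^2)$ for the final pair. As $\ve$ is arbitrary, this proves the theorem.

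\emph{Step 1: large parameters.} The contents in a horizontal strip $\lambda/\mu$ of size $l\ge1$ differ by at least $1$. So the $j$-th smallest of their absolute values is at least $(j-1)/2$, and $C_\lambda/C_\mu\ge2^{1-l}(l-1)!$. For a vertical strip, likewise, $C_\lambda/C_\mu\ge(\theta/2)^{l-1}(l-1)!$. In the two cases we get
\[
\alpha^l\,C_\mu/C_\lambda\le\alpha e^{2\alpha},\qquad (\theta\beta)^l\,C_\mu/C_\lambda\le\theta\beta e^{2\beta}.
\]
By \eqref{branch}, \eqref{strip} and Lemma \ref{est}, we can therefore delete a parameter $w$ from $x$, and a suitable strip from $\lambda$, at the cost of a factor $e^{2w+O(N)}$. Here we work with $P$ for type $\alpha$ and with $Q$ for type $\beta$. Delete all parameters exceeding $N/\ve$, first those of one type and then those of the other. There are at most $\ve N$ of them.

\emph{Step 2: long rows and columns.} Let $B=2\max(1,\theta)/\ve$. Taking $u=1/(BN)$ in \eqref{gen}, we see that $g_l(x)$ and $e_l(x)$ are at most $e^{O(N)}(BN)^l$. Choose an integer $L\ge1/\ve$, independent of $N$, such that $|c(i,j)|\ge BN$ whenever $ij\le N^2$ and $\max(i,j)>LN$.

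At most $\ve N$ rows of $\lambda$ are longer than $LN$. Shorten them to length $LN$ one at a time, starting with the lowest. By \eqref{pieri} and Lemma \ref{est}, each such operation decreases $\log(Q_\lambda(x)/C_\lambda)$ by at most $O(N)$. Treat the columns in the same way. Now $\lambda$ lies in the square with side $LN$.

\emph{Step 3: small parameters and $\gamma$.} Increase $\gamma$ by $\ve N^2$. By Lemma \ref{absorb} there is $\eta>0$, independent of $N$, such that
\[
P_\mu(\pl\gamma\cup w)\le P_\mu(\pl{\gamma+(1+\ve)w})
\]
for all $\gamma\ge\ve N^2$, $w\le\eta N$ and $\mu\subset\lambda$. By \eqref{branch}, the inequality persists when other parameters are adjoined to both sides. So we can absorb all parameters $w\le\eta N$ into $\gamma$, one at a time, without decreasing $P_\lambda(x)$. Altogether $|x|$ grows by at most $2\ve N^2$, and $\ve N^2\le\gamma\le3N^2$.

Next let $T=\lceil2L/\ve\rceil N$ and replace $\pl\gamma$ by $(\gamma/T)^{[T]}$. All contents of $\lambda$ are at least $-\theta LN$. So by \eqref{planch} and \eqref{branch} this costs a factor of at most $(1-\ve/2)^{-N^2}\le e^{\ve N^2}$. Now $\gamma=0$, and all nonzero parameters divided by $N$ lie in a compact subset of $(0,\infty)$ which does not depend on $N$.

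\emph{Step 4: rounding.} Round each nonzero parameter up to the form $(1+\ve)^kN$ with $k\in\mathbb Z$. Only boundedly many values occur. Increase the multiplicity of each by $\lceil\delta N\rceil$, where $\delta>0$ is small and independent of $N$. Then $P_\lambda(x)$ does not decrease, and $|x|$ grows by at most $4\ve N^2+o(N^2)$. Now $x=x^1\cup\dots\cup x^r$ with $r$ bounded, where the block $x^j$ consists of $T_j\asymp N$ parameters of one type, all equal to some $w_j\asymp N$.

\emph{Step 5: comparison with $\theta=1$.} We may assume that $P_\lambda(x)>0$. By \eqref{branch} there is a chain $\varnothing=\mu^0\subset\dots\subset\mu^r=\lambda$ such that
\[
P_\lambda(x)\le e^{o(N^2)}\prod_jP_{\mu^j/\mu^{j-1}}(x^j).
\]
If $x^j$ has type $\alpha$, let $\tilde x^j$ consist of $T_j$ parameters of type $\alpha$ equal to $w_j/\theta$. If it has type $\beta$, let $\tilde x^j$ consist of $\lceil T_j/\theta\rceil$ parameters of type $\beta$ equal to $w_j$. Put $\tilde x=\bigcup_j\tilde x^j$. Then $\theta|\tilde x|=|x|+O(N)$ and $\theta|\tilde\mu^j|=|\mu^j|+O(N)$. Proposition \ref{transfer}, \eqref{dual} and homogeneity give, for both types,
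\[
\log P_{\mu^j/\mu^{j-1}}(x^j)=\theta\log s_{\tilde\mu^j/\tilde\mu^{j-1}}(\tilde x^j)+|\mu^j/\mu^{j-1}|\log\theta+o(N^2).
\]
Sum over $j$, and apply \eqref{branch} for Schur functions and Theorem \ref{schur}. This gives
\[
\log P_\lambda(x)\le2|x|+\theta\sum_{(i,j)\in\tilde\lambda}\log(1+|j-i|)+|\lambda|\log\theta+o(N^2).
\]
Up to $O(\log N)$, row $i$ contributes to $\log C_\lambda$ the amount
\[
\int_0^{\lambda_i}\log|u-\theta(i-1)|\,du=\theta\int_0^{\lambda_i/\theta}\log|u-(i-1)|\,du+\lambda_i\log\theta.
\]
The last integral is, up to $O(\log N)$, the contribution of row $i$ to the sum over $\tilde\lambda$. There are $O(N)$ rows, so $\log P_\lambda(x)\le2|x|+\log C_\lambda+o(N^2)$.
\end{proof}

The constant $2$ in Theorems \ref{schur} and \ref{jack} cannot be lowered. The extremal diagrams are obtained by doubling the limit shape of Logan--Shepp \cite{LS} and Vershik--Kerov \cite{VK} along the diagonals.

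\begin{prop}\label{shape}
For each $m$ there is a diagram $\mu^{(m)}$ with $m$ boxes and $O(\sqrt m)$ rows and columns such that
\[
\frac{P_{\mu^{(m)}}(\pl\gamma)}{C_{\mu^{(m)}}}=e^{o(m)}\frac{(2\gamma)^m}{m!}.
\]
\end{prop}

\begin{proof}
Let $\delta$ be a compactly supported function on $\mathbb R$ with $0\le\sgn(u)\delta(u)\le1$ and $\int\delta=0$. Put $\varrho=\mathbf 1_{u<0}+\delta$ and
\[
X(u)=\int_{-\infty}^u(1-\varrho),\qquad Y(u)=\int_u^\infty\varrho.
\]
The points $(X(v),Y(u))$ with $v<u$ fill a continual Young diagram of area $\int u\,\delta(u)\,du$. The area element is $(1-\varrho(v))\varrho(u)\,dv\,du$, and the hook length at such a point is $u-v$. Integration along the diagonals shows that the integral of $\log|X-Y|$ over the diagram is
\[
\mathcal C(\delta)=\int|\delta(u)|\,(|u|\log|u|-|u|)\,du.
\]
Expanding in $\delta$, we find that the integral of the logarithm of the hook length is
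\[
\mathcal H(\delta)=\mathcal C(\delta)-\iint_{v<u}\log(u-v)\,\delta(v)\delta(u)\,dv\,du.
\]
Therefore $\mathcal H(2\delta)+\mathcal C(2\delta)=4\mathcal H(\delta)$ whenever $|\delta|\le1/2$.

The limit shape of area $1$ has $\mathcal H=-1/2$ \cite{LS,VK}. Scaled to area $1/2$, it corresponds to
\[
\delta_0(u)=\frac{\sgn u}{\pi}\arccos\frac{|u|}{\sqrt2}\qquad(|u|\le\sqrt2),
\]
and $\mathcal H(\delta_0)=-\frac14(1+\log2)$. Since $|\delta_0|\le1/2$, the function $2\delta_0$ defines a diagram $\mathcal D$ of area $1$ with $\mathcal H+\mathcal C=-1-\log2$.

Draw boxes as rectangles of width $1$ and height $\theta$. Take the boxes contained in $\sqrt{\theta m}\,\mathcal D$, and add $O(\sqrt m)$ boxes to the first row to get a diagram $\mu=\mu^{(m)}$ of size $m$. The sums $\log H_\mu$ and $\log C_\mu$ are, after scaling, Riemann sums for $\mathcal H$ and $\mathcal C$. They converge: for every $v>0$ only $O(vm)$ boxes have hook length or $1+|c|$ below $v\sqrt m$, so the logarithms are uniformly integrable. Thus
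\[
\log(H_\mu C_\mu)=m\log(\theta m)-m(1+\log2)+o(m),
\]
and the claim follows from \eqref{planch}.
\end{proof}

\section{Small-time asymptotics of the transition density}\label{mainS}

We first separate the long rows and columns of a diagram from the rest. Fix $k\ge1$ and positive numbers $A_1\ge\dots\ge A_k$, $B_1\ge\dots\ge B_k$ and $\Gamma$. Consider the open set
\begin{equation}\label{U}
U=\Big\{\omega\in\Omega:\ \alpha_i<A_i,\ \ \beta_i<B_i\ \ (i\le k),\quad 1-\sum_{i\le k}(\alpha_i+\beta_i)<\Gamma\Big\}.
\end{equation}
Let $\bar\lambda$ be the diagram $\lambda$ with the first $k$ rows and the first $k$ columns deleted.

\begin{lem}\label{split}
Uniformly over $\omega\in U$ and $|\lambda|=n$,
\[
\frac{P_\lambda(\omega)}{C_\lambda}\le e^{o(n)}\,\frac{(2\Gamma)^{|\bar\lambda|}}{|\bar\lambda|!}\prod_{i\le k}\frac{A_i^{\lambda_i}}{\lambda_i!}\,\frac{B_i^{\lambda'_i}}{\lambda'_i!}.
\]
\end{lem}

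\begin{proof}
Let $y$ be obtained from $\omega$ by deleting $\alpha_i$ and $\beta_i$ for $i\le k$, so that $|y|<\Gamma$. By \eqref{branch}, \eqref{strip} and Lemma \ref{est},
\[
P_\lambda(\omega)\le e^{o(n)}P_\mu(y)\prod_{i\le k}A_i^{l_i}(\theta B_i)^{l'_i}
\]
for some $\mu$ obtained from $\lambda$ by removing $k$ horizontal strips of sizes $l_i$ and $k$ vertical strips of sizes $l'_i$.

Deleting the first row of a diagram and shifting the rest up amounts to removing its largest horizontal strip, and similarly for columns. Hence $\bar\lambda\subset\mu$. Deleting the rows and columns one at a time gives a chain of diagrams from $\lambda$ to $\bar\lambda$. Intersect this chain with $\mu$. This cuts $\mu/\bar\lambda$ into $k$ horizontal strips of sizes $m_i$ and $k$ vertical strips of sizes $m'_i$.

The parameters of $y$ are less than $A_k$ and $B_k$ respectively. Take $1/u=A_k(1+n^{-1/2})$ in the first series of \eqref{gen} and $1/u=\theta B_k(1+n^{-1/2})$ in the second. For $m\le n$ we get $g_m(y)\le e^{O(\sqrt n)}A_k^m$ and $e_m(y)\le e^{O(\sqrt n)}(\theta B_k)^m$. So by \eqref{pieri},
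\[
P_\lambda(\omega)\le e^{o(n)}P_{\bar\lambda}(y)\prod_{i\le k}A_i^{l_i}A_k^{m_i}(\theta B_i)^{l'_i}(\theta B_k)^{m'_i}.
\]

Now count the boxes strictly above the main diagonal. The diagram $\lambda$ has $\sum_{i\le k}\lambda_i+O(1)$ more of them than $\bar\lambda$. All but at most $\sqrt n$ boxes of a horizontal strip lie above the diagonal, and at most $\sqrt n$ boxes of a vertical strip do. Therefore
\[
\sum_{i\le k}(l_i+m_i)=\sum_{i\le k}\lambda_i+O(\sqrt n).
\]
Moreover $l_1+\dots+l_j\le\lambda_1+\dots+\lambda_j$, because $j$ horizontal strips have at most $j$ boxes in any column. Summation by parts gives $\prod(A_i/A_k)^{l_i}\le\prod(A_i/A_k)^{\lambda_i}$. Hence $\prod A_i^{l_i}A_k^{m_i}\le e^{o(n)}\prod A_i^{\lambda_i}$. The same argument applies to columns, and we obtain
\[
P_\lambda(\omega)\le e^{o(n)}P_{\bar\lambda}(y)\prod_{i\le k}A_i^{\lambda_i}(\theta B_i)^{\lambda'_i}.
\]
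It remains to apply \eqref{dust} to $P_{\bar\lambda}(y)$ and part 3) of Lemma \ref{est} to $C_\lambda$.
\end{proof}

\begin{prop}\label{kernel}
For every nonempty closed set $F\subset\Omega\times\Omega$,
\[
\lim_{n\to\infty}\big(\max_F\K_n\big)^{1/(2n)}=\sup_FR.
\]
\end{prop}

\begin{proof}
\emph{Upper bound.} Let $U$ and $U'$ be two sets of the form \eqref{U} with the same $k$, and put
\[
S=\sum_{i\le k}\sqrt{A_iA'_i}+\sum_{i\le k}\sqrt{B_iB'_i}+2\sqrt{\Gamma\Gamma'}.
\]
We have $|\bar\lambda|+\sum_{i\le k}(\lambda_i+\lambda'_i)=n+O(1)$. So \eqref{Kmax}, Lemma \ref{split} and the multinomial theorem give $\K_n\le e^{o(n)}S^{2n}$ on $U\times U'$.

Let $(\omega,\sigma)\in F$ and $\ve>0$. Take $k$ large, and then take the numbers defining $U$ and $U'$ slightly larger than the corresponding values at $\omega$ and $\sigma$. This gives a neighbourhood $U\times U'$ of $(\omega,\sigma)$ with $S<R(\omega,\sigma)+\ve$. Finitely many such neighbourhoods cover $F$.

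\emph{Lower bound.} Fix $(\omega,\sigma)\in F$ with $R(\omega,\sigma)>0$, and put
\[
u_i=\sqrt{\alpha_i(\omega)\alpha_i(\sigma)},\qquad v_j=\sqrt{\beta_j(\omega)\beta_j(\sigma)},\qquad w=2\sqrt{\gamma(\omega)\gamma(\sigma)}.
\]
Choose $k,k'\ge0$ such that $u_1,\dots,u_k$ and $v_1,\dots,v_{k'}$ are positive and $S=\sum_{i\le k}u_i+\sum_{j\le k'}v_j+w$ is positive. We can make $S$ arbitrarily close to $R(\omega,\sigma)$. Choose integers $l_1\ge\dots\ge l_k$, $l'_1\ge\dots\ge l'_{k'}$ and $m$ with sum $n$, within $O(1)$ of $nu_i/S$, $nv_j/S$ and $nw/S$ respectively. Take $m=0$ if $w=0$.

Start with the diagram $\mu^{(m)}$ of Proposition \ref{shape}. Insert new first columns of lengths $l'_{k'},\dots,l'_1$, and then new first rows of lengths $l_k,\dots,l_1$. For large $n$ each step gives a Young diagram and adds a vertical or a horizontal strip. Let $\lambda$ be the result, and keep only the term of \eqref{branch} given by this chain. By \eqref{strip}, Lemma \ref{est} and Proposition \ref{shape},
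\[
\frac{P_\lambda(\omega)}{C_\lambda}\ge e^{-o(n)}\frac{(2\gamma(\omega))^m}{m!}\prod_{i\le k}\frac{\alpha_i(\omega)^{l_i}}{l_i!}\prod_{j\le k'}\frac{\beta_j(\omega)^{l'_j}}{l'_j!},
\]
and similarly for $\sigma$. By \eqref{Kmax} and Stirling's formula,
\[
\K_n(\omega,\sigma)\ge e^{-o(n)}\bigg(n!\,\frac{w^m}{m!}\prod_{i\le k}\frac{u_i^{l_i}}{l_i!}\prod_{j\le k'}\frac{v_j^{l'_j}}{l'_j!}\bigg)^2=e^{-o(n)}S^{2n}.\qedhere
\]
\end{proof}

\begin{theo}\label{main}
Let $\theta>0$, let $(z,z')$ be as in Section \ref{diffS}, and let $R$ and $\Phi$ be given by \eqref{R} and \eqref{Phi}.

1) For all $\omega,\sigma\in\Omega$,
\[
\lim_{t\to0}t\log p(t,\omega,\sigma)=\Phi(R(\omega,\sigma)).
\]

2) For every nonempty closed set $F\subset\Omega\times\Omega$,
\[
\lim_{t\to0}t\log\max_{(\omega,\sigma)\in F}p(t,\omega,\sigma)=\Phi\big(\sup_FR\big).
\]
\end{theo}

\begin{proof}
Let $r>\sup_FR$. By Proposition \ref{kernel} there is a constant $C$ such that $\K_n\le Cr^{2n}$ on $F$ for all $n$. By Theorem \ref{mix}, $p\le C\,\E r^{2D_t}$ on $F$. Lemma \ref{death} and the continuity of $\Phi$ now give the upper bound in 2), and hence in 1).

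It remains to prove the lower bound in 1), which implies the one in 2). If $R(\omega,\sigma)=0$, it follows from $p\ge\Prob(D_t\le1)$ and Lemma \ref{death}. Otherwise let $0<r<R(\omega,\sigma)$. By Proposition \ref{kernel}, $\K_n(\omega,\sigma)\ge r^{2n}$ for all large $n$. So there is a constant $C$ such that $\K_n(\omega,\sigma)\ge r^{2n}-C(r/2)^{2n}$ for all $n$. Then
\[
p(t,\omega,\sigma)\ge\E r^{2D_t}-C\,\E(r/2)^{2D_t}=e^{(\Phi(r)+o(1))/t},
\]
because $\Phi(r/2)<\Phi(r)$. Let $r$ increase to $R(\omega,\sigma)$.
\end{proof}

\begin{remark}
The convergence in 1) is not uniform on $\Omega\times\Omega$, since the limit is discontinuous. The theorem concerns logarithmic asymptotics only; we do not determine the subexponential factors.
\end{remark}

\section{Ultracontractivity and growth of the spectral kernels}\label{appS}

\begin{cor}\label{extreme}
For every $\omega\in\Omega$, as $t\to0$,
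\begin{align*}
t\log p(t,\omega,\omega)&\to\arccosh^2(1+\gamma(\omega)),\\
t\log\max_\sigma p(t,\omega,\sigma)&\to\arccosh^2\sqrt{1+3\gamma(\omega)}.
\end{align*}
Moreover,
\[
t\log\max_{\Omega\times\Omega}p\to\log^2(2+\sqrt3),\qquad t\log\min_{\Omega\times\Omega}p\to-\frac{\pi^2}4.
\]
\end{cor}

\begin{proof}
We have $R(\omega,\omega)=1+\gamma(\omega)$. By the Cauchy--Schwarz inequality $R(\omega,\sigma)\le\sqrt{1+3\gamma(\omega)}$, with equality when the parameters of $\sigma$ are those of $\omega$ divided by $1+3\gamma(\omega)$. Thus $\max R=2$, and $\arccosh2=\log(2+\sqrt3)$. For the minimum, use $p\ge\Prob(D_t\le1)$ and the fact that $R(\omega,\sigma)=0$ when $\alpha_1(\omega)=\beta_1(\sigma)=1$.
\end{proof}

The maximum of $p$ is the norm of the semigroup as an operator from $L^1$ to $L^\infty$, so the third limit gives the exact constant in the ultracontractive bound.

For $m\ge2$, let $G_m\in C(\Omega\times\Omega)$ be the kernel of the orthogonal projection onto the eigenspace of the generator with eigenvalue $-m(m-1+\tau)$. It is shown in \cite{Ko} that
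\[
p(t,\omega,\sigma)=1+\sum_{m\ge2}e^{-m(m-1+\tau)t}\,G_m(\omega,\sigma)
\]
and that $\|G_m\|_{\sup}\le Cm^{dm}$ for some constants $C$ and $d$.

\begin{cor}
We have $\limsup_{m\to\infty}\|G_m\|_{\sup}^{1/m}=7+4\sqrt3$.
\end{cor}

\begin{proof}
Let $v=\log(2+\sqrt3)$, so that $e^{2v}=7+4\sqrt3$. The kernels $G_m$ are positive semidefinite. Hence they are nonnegative on the diagonal and attain their sup norm there, and $\|G_m\|_{\sup}\le e^{m(m-1+\tau)t}\max p(t,\cdot,\cdot)$. Taking $t=v/m$ and using Corollary \ref{extreme}, we get $\|G_m\|_{\sup}\le e^{2vm+o(m)}$.

Conversely, suppose that $\|G_m\|_{\sup}\le Ce^{2um}$ with $0<u<v$. Summing the series gives $\max p\le e^{(u^2+o(1))/t}$, which contradicts Corollary \ref{extreme}.
\end{proof}

\section*{Appendix A: Match with \cite{GH}}

We use the first assertion of \cite[Theorem 1.7]{GH}, with all variables equal to $1$. It reads as follows.

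Let $\mu\subset\lambda$ depend on $N\to\infty$ and have at most $M$ rows and $O(N)$ columns. Suppose that $\lambda_i-\mu_i\le T$ for all $i$, that $M/N$ has a positive finite limit, and that $T/N\to T_0\in(0,\infty)$. Suppose also that the measures
\[
\frac\theta N\sum_{i\le M}\delta_{(\mu_i-\theta(i-1))/N},\qquad \frac\theta N\sum_{i\le M}\delta_{(\lambda_i-\theta(i-1))/N}
\]
converge weakly to $\rho_0$ and $\rho_1$. Then
\begin{equation}\label{GH}
\lim_{N\to\infty}\frac\theta{N^2}\log P_{\lambda'/\mu'}(1^{[T]};1/\theta)=J(\rho_0,\rho_1,T_0):=\sup_{\mathfrak h}\iint_{\mathbb R\times[0,T_0]}\mathfrak s(\nabla\mathfrak h).
\end{equation}
The supremum is over Lipschitz functions $\mathfrak h$ whose gradient lies in the triangle with vertices $(0,0)$, $(1,0)$, $(1,-1)$, and whose values at times $0$ and $T_0$ are the distribution functions of $\rho_0$ and $\rho_1$. The integrand is the surface tension of lozenge tilings,
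\[
\mathfrak s(u,v)=\frac{\mathcal L(\pi(1-u))+\mathcal L(-\pi v)+\mathcal L(\pi(u+v))}\pi,\qquad \mathcal L(u)=-\int_0^u\log|2\sin y|\,dy.
\]

We need only two properties of $J$. It does not involve $\theta$, and it is multiplied by $\xi^2$ when positions, masses and time are all multiplied by $\xi$; for the latter, replace $\mathfrak h$ by $\xi\,\mathfrak h(\cdot/\xi)$. In \cite{GH} one has $M=N$, and this homogeneity gives the form above. The existence of at least one function $\mathfrak h$ is a hypothesis in \cite{GH}. It holds here because the inequalities $0\le\lambda_i-\mu_i\le T$ provide discrete height functions, which have a convergent subsequence.

\begin{proof}[Proof of Proposition \ref{transfer}]
It suffices to prove each relation along subsequences on which $T/N$ and the rescaled diagrams converge. Let $\lambda$ lie in a square with side $M=LN$.

Consider the second relation. Its left-hand side is finite exactly when $\lambda_i-\mu_i\le T$ for all $i$, and then $0\le\tilde\lambda_i-\tilde\mu_i\le\lceil T/\theta\rceil$. We have $\lambda_i-\theta(i-1)=\theta(\tilde\lambda_i-(i-1))+O(1)$, and the same for $\mu$. So the limiting data of $(\mu,\lambda,T)$ with parameter $\theta$ are those of $(\tilde\mu,\tilde\lambda,\lceil T/\theta\rceil)$ with parameter $1$, dilated by $\theta$. If $J$ is the value for the latter data, then by \eqref{GH} both sides of the relation equal $\theta JN^2+o(N^2)$.

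For the first relation, apply \eqref{GH} to $(\mu',\lambda',T)$ with parameter $1/\theta$ and $M$ rows, and to $(\tilde\mu',\tilde\lambda',T)$ with parameter $1$ and $\lfloor M/\theta\rfloor$ rows. We have $\tilde\lambda'_j=\lambda'_{\lceil\theta j\rceil}$, and the same for $\mu$. So the inequalities $0\le\lambda'_j-\mu'_j\le T$ carry over to $\tilde\lambda'$ and $\tilde\mu'$. In both cases the measure attached to $\lambda$ is asymptotic to the image of the Lebesgue measure on $[0,L/\theta]$ under $u\mapsto\lambda'_{\lceil\theta Nu\rceil}/N-u$, and likewise for $\mu$. Thus the limiting data coincide, and both sides again equal $\theta JN^2+o(N^2)$.
\end{proof}

\end{document}
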